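\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\Xm}{X_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs for the Krein matrix of a star-even polynomial operator, with an application to multi-pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapitula, Parker, and Sandstede associated a finite matrix, the Krein matrix, with a star-even polynomial operator, and proved two theorems about it. The first reads the Krein signature from the slopes of its eigenvalues. The second says that for an $n$-pulse of the suspension bridge equation the matrix is diagonal to leading order near the origin. We give short, self-contained proofs of both. The first theorem follows from one identity for the Schur complement. For the second we project the translation modes of the individual pulses onto the small spectral subspace. This removes Lin's method and the asymptotics of eigenfunctions from the proof, needs fewer hypotheses, and improves the remainder.
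\end{abstract}

\section{Introduction}

Our subject is the point spectrum of a Hamiltonian PDE linearized about a wave. For stability one needs the location of the eigenvalues, and also the Krein signature of those on the imaginary axis, since eigenvalues of opposite signature can collide and leave the axis. The Krein matrix supplies both. It was introduced for canonical first-order problems in \cite{K,LP}, and Kapitula, Parker, and Sandstede \cite{KPS} extended it to star-even polynomials
\[
\mathcal P(\lambda)=\A_0+\lambda\A_1+\lambda^2\A_2 .
\]
Here $\A_0$ is self-adjoint on a Hilbert space $X$, with domain $\D$. The operator $\A_1$ is skew-symmetric on $\D$, and $\A_2$ is symmetric on $\D$ and may be zero. Inner products are linear in the second argument. We put
\[
T(z)=\mathcal P(\ri z),
\]
which is symmetric for real $z$. If $\E=\ker T(z_0)\neq\{0\}$, then $\ri z_0$ is a polynomial eigenvalue. For real $z_0\ne0$ its \emph{Krein form} is
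\[
[\psi,\tilde\psi]=-z_0\ip{\psi}{T'(z_0)\tilde\psi},\qquad \psi,\tilde\psi\in\E,
\]
and the number of negative squares of this form is the negative Krein index $k_\ri^-(\ri z_0)$.

Our aim is to simplify the proofs of the two principal results of \cite{KPS}:
\begin{enumerate}
\item the eigenvalues of the Krein matrix locate polynomial eigenvalues by their zeros, and give the signature by their slopes \cite[Theorem 3.1]{KPS};
\item for an $n$-pulse of the suspension bridge equation, the Krein matrix is an explicit diagonal matrix up to a small remainder \cite[Theorem 6.11]{KPS}.
\end{enumerate}
The proof of (a) in \cite{KPS} differentiates the Krein matrix term by term and matches the result with an expansion of the Krein form. We need neither calculation.

The proof of (b) is much longer, and we are not aware of another one. It starts from the eigenvalue count of \cite{AGJ} and the eigenfunction asymptotics of \cite{S98}. It continues with an analysis in weighted spaces and a chain of seven lemmas, the central one being an application of Lin's method. We use none of this. Let $\phi^k$ and $\chi^k$ be the derivatives of the $k$-th pulse with respect to $x$ and the wavespeed, and let $G$ be the reduced resolvent of $\A_0$. Applying $G$ to the equation for $\chi^k$ gives $G\A_1\phi^k=\chi^k+O(\eps)$, where $\eps$ is exponentially small in the separation. This crude relation turns out to control both the linear and the quadratic term of the Krein matrix.

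Several of our tools are borrowed. The identity \eqref{e:lift} is standard for Feshbach--Schur maps and Grushin problems \cite{DSS,SZ}. Obtaining the signature by differentiating an eigenvalue equation is the graphical method presented by Koll\'ar and Miller \cite{KM}. Projected quasimodes are used for multiple wells by Helffer and Sj\"ostrand \cite{HS}, and the weak-limit argument of Lemma~\ref{l:gap} is familiar from gluing constructions. The role of $\chi^k$ is recognized in \cite{KPS}. Earlier, Chugunova and Pelinovsky \cite[Theorem 2.3]{CP} used the analogues of $\phi^k$ and $\chi^k$ in a Lyapunov--Schmidt reduction for two-pulses of the fifth-order KdV equation. Later work on multi-pulse spectra, such as \cite{BdR,PS}, treats other settings by Lin's method or exponential dichotomies.

Section~\ref{s:matrix} sets up the Krein matrix, and Section~\ref{s:eig} proves (a). There we also treat real points at which the defining formula of the matrix is singular; at such points (a) needs a side condition, as an example shows. Section~\ref{s:small} expands the matrix near the origin, and Section~\ref{s:bridge} proves (b). These last two sections are independent of Section~\ref{s:eig}. No result of \cite{KPS} is used in any proof.

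\section{The Krein matrix}\label{s:matrix}

Fix a finite-dimensional subspace $S\subset\D$. Let $P$ be the orthogonal projection onto $S$, and let $Q=I-P$. Call $z\in\mathbb C$ \emph{regular} if the compression
\[
T_\perp(z)=QT(z):\D\cap S^\perp\to S^\perp
\]
is invertible. For regular $z$ and $s\in S$ define
\begin{equation}\label{e:M}
E(z)s=s-T_\perp(z)^{-1}QT(z)s,\qquad M(z)s=PT(z)E(z)s .
\end{equation}
Thus $M(z):S\to S$ is the Schur complement. In an orthonormal basis $\{s_j\}$ of $S$, the Krein matrix of \cite{KPS} is
\begin{equation}\label{e:K}
K_S(z)_{jk}=-z\ip{s_j}{M(z)s_k}.
\end{equation}
Since $QT(z)E(z)=0$ by construction, we have
\begin{equation}\label{e:lift}
PE(z)s=s,\qquad T(z)E(z)s=M(z)s .
\end{equation}

\begin{lemma}\label{l:schur}
If $z$ is regular, then $E(z)$ maps $\ker M(z)$ bijectively onto $\ker T(z)$, with inverse $P$. If $z$ is also real, then $M(z)$ is Hermitian.
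\end{lemma}

\begin{proof}
If $T\psi=0$, then $\psi-EP\psi$ lies in $\ker T_\perp$, so $\psi=EP\psi$. The first claim now follows from \eqref{e:lift}. So does the second, because $\ip{s}{M\tilde s}=\ip{Es}{TE\tilde s}$.
\end{proof}

\section{The Krein eigenvalues}\label{s:eig}

The Krein eigenvalues $r_j(z)$ are the eigenvalues of $K_S(z)$. In this section only, we make the following assumptions.

\begin{hypothesis}\label{h:compact}
The operator $\A_0$ has compact resolvent. If $\Pi$ is the orthogonal projection onto $\ker(\A_0)^\perp$, then $(\Pi\A_0\Pi)^{-1}\Pi\A_j\Pi$ extends to a compact operator on $\ker(\A_0)^\perp$ for $j=1,2$. At least one point is regular.
\end{hypothesis}

The last condition, like $S\subset\D$, is tacit in \cite{KPS}; without it there is no Krein matrix.

Take adjoints in the hypothesis and use $\dim\ker\A_0<\infty$. This shows that $\A_1$ and $\A_2$ are compact from $\D$, with the graph norm, to $X$. Hence $T(z)$ and $T_\perp(z)$ are Fredholm of index zero. An analytic Fredholm family on $\mathbb C$ that is invertible at one point has a meromorphic inverse \cite[Section XI.8]{GGK}, so $E$ and $M$ are meromorphic. By Rellich's theorem, a Hermitian matrix that is analytic in a real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis \cite[Section II.6]{Kato}. Near a real point $z_0$ we apply this to $-z(z-z_0)^pM(z)$, with $p$ large. It follows that the $r_j$ are meromorphic, with analytic orthonormal eigenvectors $v_j(z)\in S$.

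Now let $z_0\ne0$ be real, let $\E=\ker T(z_0)$, and set $J=\{j:r_j(z_0)=0\}$. By \eqref{e:lift}, the meromorphic functions $u_j=Ev_j$ satisfy
\begin{equation}\label{e:u}
Pu_j(z)=v_j(z),\qquad -zT(z)u_j(z)=r_j(z)v_j(z).
\end{equation}
Pairing with $\psi\in\E$ gives, for real $z\neq z_0$ near $z_0$,
\begin{equation}\label{e:pair}
r_j(z)\ip{\psi}{v_j(z)}=-z\ip{(T(z)-T(z_0))\psi}{u_j(z)}.
\end{equation}
Suppose that $j\in J$ and that $u_j$ has no pole at $z_0$. Then $\psi_j=u_j(z_0)$ lies in $\E$. Dividing \eqref{e:pair} by $z-z_0$ and letting $z\to z_0$, we obtain
\begin{equation}\label{e:slope}
[\psi,\psi_j]=r_j'(z_0)\ip{P\psi}{v_j(z_0)} .
\end{equation}
If $z_0$ is regular there are no poles, and by Lemma~\ref{l:schur} the $\psi_j$, $j\in J$, form a basis of $\E$. By \eqref{e:slope} the Krein form is diagonal in this basis, with entries $r_j'(z_0)$. This settles the case covered by the calculation in \cite{KPS}.

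Next let $z_0$ be real but not regular, and assume that the Krein form is nondegenerate on $\E_0=\E\cap S^\perp$. We claim that $u_j$ has no pole at $z_0$ whenever
\begin{equation}\label{e:nopole}
r_j(z)=O\big(|z-z_0|\,\|u_j(z)\|\big).
\end{equation}
Indeed, let $w\neq0$ be the leading Laurent coefficient at a pole. Then \eqref{e:u} and \eqref{e:nopole} give $Pw=0$ and $T(z_0)w=0$, so $w\in\E_0$. For $\psi\in\E_0$ the left side of \eqref{e:pair} vanishes, and the leading term on the right gives $[\psi,w]=0$. This contradicts nondegeneracy.

Since $\|u_j\|\ge1$, the bound \eqref{e:nopole} holds for $j\in J$. By \eqref{e:pair} it also holds if $\ip{\psi}{v_j(z_0)}\ne0$ for some $\psi\in\E$, and then the claim and \eqref{e:pair} force $j\in J$. Thus $P\E$ is spanned by the vectors $v_j(z_0)=P\psi_j$, $j\in J$, and
\[
\E=\E_0\oplus\operatorname{span}\{\psi_j:j\in J\}.
\]
By \eqref{e:slope} this sum is orthogonal for the Krein form, and again $[\psi_k,\psi_j]=r_j'(z_0)\delta_{jk}$.

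Finally, $T(z_0)$ is symmetric and has index zero, so its range is $\E^\perp$. A vector $\psi\in\E$ therefore starts a Jordan chain, that is, $T'(z_0)\psi\in\operatorname{ran}T(z_0)$, exactly when $[\,\cdot\,,\psi]$ vanishes on $\E$. So the Krein form of a semi-simple eigenvalue is nondegenerate. Together with Lemma~\ref{l:schur}, which covers nonreal regular points, this proves the following.

\begin{theorem}\label{t:krein}
Assume Hypothesis~\ref{h:compact}. The Krein eigenvalues are meromorphic on $\R$. Let $\ri z_0\neq0$ be a polynomial eigenvalue with eigenspace $\E$. Suppose that $z_0$ is regular, or that $z_0$ is real and the Krein form is nondegenerate on $\E_0=\E\cap S^\perp$.
\begin{enumerate}
\item If $\psi\in\E$, then $\psi\in S^\perp$ or $r_j(z_0)=0$ for some $j$.
\item If $z_0$ is real, then
\[
k_\ri^-(\ri z_0)=\#\{j:\ r_j(z_0)=0,\ r_j'(z_0)<0\}+k_0,
\]
where $k_0$ is the number of negative squares of the Krein form on $\E_0$. If the eigenvalue is semi-simple, every $r_j$ vanishing at $z_0$ has nonzero slope there.
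\end{enumerate}
In particular, for a simple eigenvalue with $z_0$ real and $r_j(z_0)=0$, the index $k_\ri^-(\ri z_0)$ is $0$ if $r_j'(z_0)>0$ and $1$ if $r_j'(z_0)<0$.
\end{theorem}

\begin{remark}
For a simple eigenvalue with real $z_0$ the side condition is automatic. The statement in \cite{KPS} has no side condition, but its derivation inverts $T_\perp(z_0)$, and some condition is necessary. Take $X=\mathbb C^2$, $S=\operatorname{span}\{e_1\}$, and
\[
T(z)=\begin{pmatrix}t+t^2&t\\ t&t^2\end{pmatrix},\qquad t=z-1 .
\]
Then $z_0=1$ is semi-simple and $e_1\in\E\cap S$. The only Krein eigenvalue is $-z(t+t^2-1)$, which does not vanish at $z_0$.
\end{remark}

\section{Application: expansion near the origin}\label{s:small}

Let $S$ now be a spectral subspace of $\A_0$ such that $\A_0$ is invertible on $S^\perp$. The reduced resolvent
\[
G=(\A_0|_{S^\perp})^{-1}Q
\]
is self-adjoint, with $G\A_0=Q$ on $\D$. The following is a form of \cite[Lemma 5.6]{KPS} that needs no compactness.

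\begin{lemma}\label{l:expand}
Suppose that $\A_2=I$ and $\|G\|+\|\A_1G\|+\|\A_1P\|\le C_1$. Then all small $z$ are regular, and for $s,\tilde s\in S$,
\[
\ip{s}{M(z)\tilde s}=\ip{s}{\A_0\tilde s}+\ri z\ip{s}{\A_1\tilde s}
-z^2\big(\ip{s}{\tilde s}+\ip{\A_1s}{G\A_1\tilde s}\big)+O(|z|^3\|s\|\|\tilde s\|).
\]
The range of $z$ and the implied constant depend only on $C_1$.
\end{lemma}

\begin{proof}
On $S^\perp$ we have $T_\perp(z)G=I+\ri zQ\A_1G-z^2G$. A Neumann series gives $T_\perp(z)^{-1}=G+O(|z|)$. Only the term $\ri z\A_1$ of $T(z)$ couples $S$ with $S^\perp$, and $\A_1$ is skew-symmetric. So \eqref{e:M} reads
\[
\ip{s}{M(z)\tilde s}=\ip{s}{T(z)\tilde s}-z^2\ip{\A_1s}{T_\perp(z)^{-1}Q\A_1\tilde s}.\qedhere
\]
\end{proof}

\section{Example: multi-pulses on a suspension bridge}\label{s:bridge}

The bridge model of Chen and McKenna \cite{CM} is $\partial_t^2u+\partial_x^4u+\re^u-1=0$. Its traveling waves of speed $c\in(0,\sqrt2)$ solve
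\begin{equation}\label{e:ode}
u''''+c^2u''+\re^u-1=0 .
\end{equation}
Linearizing about a wave $u$ in the moving frame gives a star-even polynomial on $L^2(\R)$, with $\D=H^4(\R)$ and
\[
\A_0(u)=L+\re^u-1,\qquad \A_1=-2c\,\partial_x,\qquad \A_2=I,
\]
where $L=\partial_x^4+c^2\partial_x^2+1$. The four roots of $\mu^4+c^2\mu^2+1$ have real parts $\pm\alpha$, with $\alpha=\frac12\sqrt{2-c^2}$. Hence $L:H^4\to L^2$ is an isomorphism. By residues, $L^{-1}$ is convolution with a kernel that is $O(\re^{-\alpha|x|})$.

\subsection{The pulses}

We need only the following part of the hypotheses in \cite{KPS}.

\begin{hypothesis}\label{h:pulse}
Equation \eqref{e:ode} has a real, even solution $U\not\equiv0$ that is homoclinic to zero, and the kernel of $\A_0(U)$ is spanned by $U'$.
\end{hypothesis}

By the stable manifold theorem, $U$ and its derivatives are $O(\re^{-a|x|})$ for each $a<\alpha$. The operator $\A_0(U)$ is a compact perturbation of $L$ and is injective on even functions, so it is invertible on them. The implicit function theorem thus continues $U$ to a locally unique smooth family of even $H^4$ solutions, parametrized by $c$. Set
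\[
\phi=U',\qquad \chi=\partial_cU,\qquad d''(c)=-\partial_c\big(c\|U'\|^2\big).
\]
Differentiating \eqref{e:ode} in $x$ and in $c$, and using parity, gives
\begin{equation}\label{e:chain}
\A_0(U)\phi=0,\qquad \A_0(U)\chi=\A_1\phi,\qquad \ip{\phi}{\chi}=0 .
\end{equation}
An integration by parts gives $\ip{\A_1\phi}{\chi}=c\,\partial_c\|U'\|^2$, so
\begin{equation}\label{e:d}
\|\phi\|^2+\ip{\A_1\phi}{\chi}=-d''(c).
\end{equation}
Also, $\chi$ is bounded and $\chi=L^{-1}[(1-\re^U)\chi-2cU'']$. Hence $\chi$ too is $O(\re^{-a|x|})$ for each $a<\alpha$.

The $n$-pulses considered in \cite[Theorems 6.6 and 6.11]{KPS}, whose construction goes back to \cite{S97}, have the form
\begin{equation}\label{e:Un}
U_n=\sum_{k=1}^nU(\cdot-x_k)+r,\qquad x_{k+1}-x_k\ge2\Xm,\qquad \|r\|_\infty\le C_0\re^{-\alpha\Xm}.
\end{equation}
This form is all that we use. The theorem below holds for every real function \eqref{e:Un}, whether or not it solves \eqref{e:ode}.

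\subsection{The Krein matrix of an $n$-pulse}

\begin{theorem}\label{t:main}
Assume Hypothesis~\ref{h:pulse}, and fix $n$, $C_0$, and $\theta\in(0,\alpha)$. There are $\delta,\rho>0$ such that the following holds for all $U_n$ as in \eqref{e:Un} with $\Xm$ sufficiently large.

The spectrum of $\A_0(U_n)$ in $[-\delta,\delta]$ consists of $n$ eigenvalues $\nu_1,\dots,\nu_n$, counted with multiplicity, and they tend to zero as $\Xm\to\infty$. Let $s_1,\dots,s_n$ be corresponding orthogonal eigenfunctions with $\|s_j\|=\|U'\|$. Let $S$ be their span, and form \eqref{e:K} with this basis. Then for complex $z$ with $|z|\le\rho$,
\begin{equation}\label{e:main}
-\frac{K_S(z)}{z}=\|U'\|^2\operatorname{diag}(\nu_1,\dots,\nu_n)+d''(c)z^2I_n
+O\big(\re^{-2\theta\Xm}|z|+|z|^3\big),
\end{equation}
uniformly in $U_n$.
\end{theorem}

\begin{remark}
The choice $\theta=3\alpha/4$ gives \cite[Theorem 6.11]{KPS}, and larger $\theta$ gives a smaller remainder. The formula there has $\bar z^2$ in place of $z^2$. This is because its inner product is linear in the first argument, which conjugates every matrix entry. We do not assume that $d''(c)>0$, that the $\nu_j$ are simple, or anything about the negative spectrum of $\A_0(U)$.
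\end{remark}

\subsection{Proof of Theorem~\ref{t:main}}

Write $\A_0=\A_0(U_n)$, $\eps=\re^{-\theta\Xm}$, and $f^k=f(\cdot-x_k)$. Throughout, $\Xm$ is large and constants do not depend on $U_n$. Estimates of functions are in $L^2$ unless stated otherwise.

Fix $a\in(\theta,\alpha)$, and let $f,g\in\{U,\phi,\A_1\phi,\chi\}$. For $j\neq k$ we have $|x-x_j|+|x-x_k|\ge2\Xm$, so $|f^jg^k|\le C\eps^2\re^{-(a-\theta)|x-x_j|}$. Therefore
\begin{equation}\label{e:overlap}
f^jg^k=O(\eps^2)\quad\text{in }L^1\text{ and in }L^2,\qquad j\ne k .
\end{equation}
The function $V_k=\re^{U_n}-\re^{U^k}$ is bounded, with $|V_k|\le C(\eps+\sum_{j\ne k}|U^j|)$. Since $\A_0=\A_0(U^k)+V_k$, equations \eqref{e:chain} and \eqref{e:overlap} give
\begin{equation}\label{e:quasi}
\A_0\phi^k=V_k\phi^k=O(\eps),\qquad \A_0\chi^k=\A_1\phi^k+O(\eps).
\end{equation}

We first show that the $\phi^k$ account for all of the small spectrum.

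\begin{lemma}\label{l:gap}
There is a constant $C_2$ such that for all $u\in H^4$,
\begin{equation}\label{e:gap}
\|u\|_{H^4}\le C_2\Big(\|\A_0u\|+\sum_k|\ip{\phi^k}{u}|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(U_n,u)$ with $\Xm\to\infty$ and $\|u\|_{H^4}=1$ along which the expression in parentheses tends to zero. For each $k$, the potential $\re^{U_n(\cdot+x_k)}$ converges to $\re^U$ boundedly and locally uniformly. So every weak $H^4$ limit point of $u(\cdot+x_k)$ lies in $\ker\A_0(U)$ and is orthogonal to $\phi$, and is therefore zero. Hence $u(\cdot+x_k)\to0$ in $L^2_{\rm loc}$, and $U^ku\to0$ in $L^2$. As $|\re^{U_n}-1|\le C(\eps+\sum_k|U^k|)$, we get $Lu=\A_0u-(\re^{U_n}-1)u\to0$. This is impossible, since $L$ is an isomorphism.
\end{proof}

Let $S$ be the spectral subspace of $\A_0$ for $[-\delta,\delta]$, where $\delta=1/(2C_2)$. By \eqref{e:gap}, no nonzero element of $S$ is orthogonal to all the $\phi^k$, so $\dim S\le n$. Since $\|G\|\le1/\delta$, $\A_0G=Q$, and $\|\A_0P\|\le\delta$, the same estimate bounds $G$ and $P$ uniformly from $L^2$ to $H^4$. In particular, Lemma~\ref{l:expand} applies with a uniform $C_1$.

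Now split $\phi^k=\sigma_k+w_k$, where
\begin{equation}\label{e:split}
\sigma_k=P\phi^k,\qquad w_k=Q\phi^k=GV_k\phi^k=O(\eps)\quad\text{in }H^4 .
\end{equation}
These functions are real, because $\A_0$ has real coefficients. By \eqref{e:overlap},
\begin{equation}\label{e:gram}
\ip{\sigma_j}{\sigma_k}=\ip{\phi^j}{\phi^k}-\ip{w_j}{w_k}=\|\phi\|^2\delta_{jk}+O(\eps^2).
\end{equation}
So $\dim S=n$, and the $\sigma_k$ form an almost orthogonal basis of $S$. As $\A_0\sigma_k=PV_k\phi^k=O(\eps)$, we have $\nu_j=O(\eps)$. This proves the spectral assertions of the theorem. It remains to evaluate the coefficients in Lemma~\ref{l:expand}.

\begin{lemma}\label{l:coeff}
For all $j$ and $k$,
\[
\ip{\A_1\sigma_j}{G\A_1\sigma_k}=\ip{\A_1\phi}{\chi}\,\delta_{jk}+O(\eps),\qquad
\ip{\sigma_j}{\A_1\sigma_k}=O(\eps^2).
\]
\end{lemma}

\begin{proof}
We have $\ip{\sigma_j}{\chi^k}=\ip{\phi^j}{\chi^k}+O(\eps)=O(\eps)$, by \eqref{e:chain} if $j=k$ and by \eqref{e:overlap} if not. Thus $P\chi^k=O(\eps)$. Applying $G$ to the second relation in \eqref{e:quasi} now gives
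\begin{equation}\label{e:key}
G\A_1\phi^k=Q\chi^k+O(\eps)=\chi^k+O(\eps).
\end{equation}
By \eqref{e:split} and \eqref{e:key}, $\ip{\A_1\sigma_j}{G\A_1\sigma_k}=\ip{\A_1\phi^j}{\chi^k}+O(\eps)$. The first claim follows from \eqref{e:overlap}.

For the second claim, $\ip{\sigma_k}{\A_1\sigma_k}=0$ because $\sigma_k$ is real. If $j\ne k$, then
\[
\ip{\sigma_j}{\A_1\sigma_k}=\ip{\phi^j}{\A_1\phi^k}+\ip{w_j}{\A_1w_k}-\ip{w_j}{\A_1\phi^k}+\ip{w_k}{\A_1\phi^j}.
\]
The first two terms are $O(\eps^2)$ by \eqref{e:overlap} and \eqref{e:split}. For the third, move $G$ across the inner product and use \eqref{e:key}, \eqref{e:quasi}, and \eqref{e:overlap}:
\[
\ip{w_j}{\A_1\phi^k}=\ip{V_j\phi^j}{G\A_1\phi^k}=\ip{V_j\phi^j}{\chi^k}+O(\eps^2)=O(\eps^2).
\]
The fourth is the same with $j$ and $k$ exchanged.
\end{proof}

Insert Lemma~\ref{l:coeff}, \eqref{e:gram}, and \eqref{e:d} into Lemma~\ref{l:expand}. The result is
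\[
\Big\langle\sigma_j,\Big(M(z)-\A_0-\frac{d''(c)}{\|\phi\|^2}\,z^2\Big)\sigma_k\Big\rangle
=O\big(\eps^2|z|+\eps|z|^2+|z|^3\big).
\]
The middle error term can be dropped, since $2\eps|z|^2\le\eps^2|z|+|z|^3$. By \eqref{e:gram}, the operator in parentheses obeys the same bound in norm on $S$. Its matrix elements in the basis $s_1,\dots,s_n$ give \eqref{e:main}. \qed

\end{document}
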